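\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\title{Radial Limits of Bounded PMC Surfaces via Level Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Claim}[1]{\medskip\noindent{\bf Claim #1:}}
\newcommand{\Pf}{\medskip\noindent{\bf Pf:} }
\newtheorem{thm}{Theorem}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $f\in C^{2}(\Omega)$ be a bounded solution of
\[
{\rm div}\left(\frac{\nabla f}{\sqrt{1+|\nabla f|^{2}}}\right)=2H(\bx,f),
\]
with bounded right-hand side, in a plane domain $\Omega$ with a corner. Assuming that $H$ admits no cusp solutions, Entekhabi and Lancaster showed that the radial limits of $f$ at the corner exist, are continuous and follow one of three patterns, provided the corner is reentrant or the trace of $f$ on one side has a limit. We give an elementary proof, without isothermal coordinates or boundary regularity theory. It rests on the observation that almost every level curve of $f$ is nearly straight near the corner.
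\end{abstract}

\section{Introduction and Statement of Main Theorems}

Set $Tf=\nabla f/\sqrt{1+|\nabla f|^{2}}$ and $Nf={\rm div}(Tf)$. We study solutions of
\begin{equation}
\label{PMC}
Nf=2H(\cdot,f)\quad\mbox{in }\Omega
\end{equation}
near a corner $\Or=(0,0)$ of a domain $\Omega\subset\Real^{2}$ with piecewise smooth boundary. Let $(r,\theta)$ be polar coordinates, $\omega(\theta)=(\cos\theta,\sin\theta)$, $B_{\delta}=\{|\bx|<\delta\}$ and $\Omega_{\delta}=\Omega\cap B_{\delta}$. The corner has opening $2\alpha$, where $0<\alpha<\pi$. That is, for some $\delta^{*}>0$, the set $\Omega^{*}=\Omega_{\delta^{*}}$ lies between two arcs $\partial^{\pm}\Omega^{*}$ issuing from $\Or$ whose tangent directions tend to $\omega(\pm\alpha)$ at $\Or$, and the directions $|\theta|<\alpha$ point into $\Omega$. The solutions of interest satisfy
\begin{equation}
\label{Bounds}
\sup_{\Omega}|f|<\infty\quad\mbox{and}\quad\sup_{\Omega}|H(\cdot,f)|<\infty.
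\end{equation}

We keep the standing hypothesis of \cite{EnL} that $H$ is such that {\it cusp solutions do not exist}. Here $f$ is said to have a cusp solution (\cite{EcL}; \S5 of \cite{LS1}) if there is a domain $\Lambda\subset\Omega$ of the following kind. It is bounded by two smooth arcs issuing from $\Or$, on which $f$ has constant values $c_{1}<c_{2}$, and by a third arc joining their other ends. The first two arcs are tangent at $\Or$, where $\Lambda$ has an outward cusp, and so are the intermediate level curves in $\Lambda$. The hypothesis is known to hold if $H$ is real-analytic, or if $H\in C^{1,\mu}(\overline{\Omega}\times\Real)$ is nondecreasing in its last variable (\cite{LS1,LS2,EcL}).

Our purpose is to give a simpler proof of the following two theorems of Entekhabi and Lancaster \cite{EnL}.

\begin{thm}
\label{ONE}
Assume $\frac{\pi}{2}<\alpha<\pi$ and let $f\in C^{2}(\Omega)$ satisfy (\ref{PMC}) and (\ref{Bounds}). Then the radial limit
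\[
Rf(\theta)=\lim_{r\downarrow0}f(r\omega(\theta))
\]
exists whenever $|\theta|<\alpha$, the function $Rf$ is continuous on $(-\alpha,\alpha)$, and one of the following holds.

\noindent (i) $Rf$ is constant, and $f$ has a nontangential limit at $\Or$.

\noindent (ii) For some $-\alpha\le\alpha_{1}<\alpha_{2}\le\alpha$, $Rf$ is strictly monotone on $(\alpha_{1},\alpha_{2})$ and is constant on each of $(-\alpha,\alpha_{1}]$ and $[\alpha_{2},\alpha)$.

\noindent (iii) For some $-\alpha\le\alpha_{1}<\alpha_{L}<\alpha_{R}<\alpha_{2}\le\alpha$ with $\alpha_{R}-\alpha_{L}=\pi$, $Rf$ is strictly increasing on one of $(\alpha_{1},\alpha_{L}]$ and $[\alpha_{R},\alpha_{2})$, strictly decreasing on the other, and constant on each of $(-\alpha,\alpha_{1}]$, $[\alpha_{L},\alpha_{R}]$ and $[\alpha_{2},\alpha)$.
\end{thm}

\noindent Control of $f$ on one side of the corner removes the restriction on $\alpha$.

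\begin{thm}
\label{TWO}
Assume $0<\alpha<\pi$ and let $f\in C^{2}(\Omega)\cap C^{0}(\Omega\cup\partial^{-}\Omega^{*}\setminus\{\Or\})$ satisfy (\ref{PMC}) and (\ref{Bounds}). Suppose $f(\bx)\to m$ as $\bx\to\Or$ along $\partial^{-}\Omega^{*}$, and put $Rf(-\alpha)=m$. Then $Rf$ exists and is continuous on $[-\alpha,\alpha)$, and one of (i)--(iii) holds. Case (iii) requires $\alpha>\frac{\pi}{2}$.
\end{thm}

\noindent Results of this type go back to Lancaster \cite{Lan85} and Elcrat and Lancaster \cite{ElL} for Dirichlet problems, and to Lancaster and Siegel \cite{LS1} for capillary problems. The proof in \cite{EnL} and its later variants \cite{CEL,EnL2} share one scheme. The graph is parametrized conformally, the parametrization is extended to the boundary by the Courant--Lebesgue lemma and comparison surfaces, and $Rf$ is then analyzed as in Steps 2--5 of the proof of Theorem 1 of \cite{LS1}, using boundary regularity theory for parametric surfaces (e.g.\ \cite{Heinz}).

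We work in the plane instead. The divergence theorem and the coarea formula show that most level curves are nearly straight. This gives the existence, continuity and local monotonicity of $Rf$. One explicit barrier then gives the strict monotonicity and the angle $\pi$ in (iii).

Several ingredients are borrowed. The conjugate function, and the principle that a curve carrying nearly maximal flux is nearly straight, come from Jenkins and Serrin \cite{JS}; see also Mazet's lines of divergence \cite{Maz}. Passing to level sets by the coarea formula is familiar from functions of least gradient \cite{BDG}, and summing a length excess over dyadic scales is the usual way to find tangents to almost minimizing curves (e.g.\ \cite{Mor}). The barrier is modeled on the one in Hopf's boundary point lemma (Lemma 3.4 of \cite{GT}).

\medskip

\noindent{\bf Remark:} {\it The condition $\alpha>\frac{\pi}{2}$ is used only to place both sides of the corner inside a convex cone which omits a given interior direction. This is impossible when $\alpha=\frac{\pi}{2}$, and radial limits can then fail to exist (\cite{Lan89,LS1}).}

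\section{Proof of Theorem \ref{ONE}}

Only the proof of Claim 2 below uses $\alpha>\frac{\pi}{2}$ or the absence of cusp solutions. Fix $K>0$ with $|Nf|\le K$. After decreasing $\delta^{*}$, we may assume that
\[
\Omega^{*}=\{r\omega(\theta):0<r<\delta^{*},\ \theta^{-}(r)<\theta<\theta^{+}(r)\},\qquad\lim_{r\downarrow0}\theta^{\pm}(r)=\pm\alpha,
\]
is a simply connected Lipschitz domain and that the polar angle $\theta(\bx)$ is continuous on $\overline{\Omega^{*}}\setminus\{\Or\}$. We write $(v_{1},v_{2})^{\perp}=(v_{2},-v_{1})$.

We first construct an approximate conjugate function. Let $V$ be the gradient of the Newtonian potential of $Nf$ on $\Omega^{*}$, minus its value at $\Or$. The potential of a bounded, compactly supported density is of class $C^{1,1/2}$, so $|V(\bx)|\le C|\bx|^{1/2}$. The continuous field $Tf-V$ is weakly divergence free in $\Omega^{*}$. Hence $(Tf-V)^{\perp}=\nabla\psi$ for some $\psi\in C^{1}(\Omega^{*})$, and
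\begin{equation}
\label{Grad}
|\nabla\psi-(Tf)^{\perp}|\le C|\bx|^{1/2}.
\end{equation}
We extend $\psi$ continuously to $\overline{\Omega^{*}}$ and normalize it by $\psi(\Or)=0$. Since $|Tf|<1$, integration along rays gives, for each $\beta<\alpha$,
\begin{equation}
\label{Ray}
|\psi(\bx)|\le|\bx|+C|\bx|^{3/2}\quad\mbox{if $|\theta(\bx)|\le\beta$ and $|\bx|$ is small.}
\end{equation}
Also, as $r\downarrow0$, uniformly for $\bx,\by\in\overline{\Omega_{r}}$,
\begin{equation}
\label{Lip}
|\psi(\bx)-\psi(\by)|\le|\bx-\by|+o(r)\quad\mbox{if $|\theta(\bx)-\theta(\by)|\le\pi$ or $\by=\Or$.}
\end{equation}
To see this, move the points into the sector $|\theta|\le\beta$ along circular arcs of length at most $(\alpha-\beta+o(1))r$, integrate along the segment joining the new points, and then take $\beta$ close to $\alpha$.

By Sard's theorem, almost every $t$ is a regular value of $f$. For such $t$, orient $\Gamma_{t}=\{\bx\in\Omega^{*}:f(\bx)=t\}$ by $(\nabla f)^{\perp}$, and for $0<\delta\le\delta^{*}$ set
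\[
E(t,\delta)=\delta^{1/2}\int_{\Gamma_{t}\cap B_{\delta}}\left(\frac{1}{|Tf|}-|Tf|\right)\frac{ds}{|\bx|^{3/2}}.
\]
Since $|\nabla f|\left(|Tf|^{-1}-|Tf|\right)=(1+|\nabla f|^{2})^{-1/2}\le1$, the coarea formula yields
\begin{equation}
\label{Coarea}
\int_{\Real}E(t,\delta)\,dt\le\delta^{1/2}\int_{B_{\delta}}\frac{d\bx}{|\bx|^{3/2}}=4\pi\delta.
\end{equation}
Moreover $\int_{\Omega^{*}}|\nabla f|<\infty$ (cf.\ p.~170 of \cite{LS1}). Indeed, $|\nabla f|\le1+Tf\cdot\nabla f$, and the divergence theorem gives
\[
\int_{U}Tf\cdot\nabla f\le\sup|f|\,\bigl({\rm length}(\partial U)+K\,{\rm area}(U)\bigr)
\]
for smooth subdomains $U$, which can be chosen to exhaust $\Omega^{*}$ with bounded perimeters.

Call a regular value $t$ {\it good} if $\Gamma_{t}$ has finite length and $E(t,\delta^{*})<\infty$. By the coarea formula, almost every $t$ is good. For good $t$, we have $E(t,\delta)\to0$ as $\delta\downarrow0$.

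In the first claim and its proof, $o(\cdot)$ refers to the limit $\delta+E(t,\delta)\to0$ and is uniform in $t$, in the curve $\gamma$ and in the points on it.

\Claim{1} Let $t$ be a regular value, let $\gamma$ be a component of $\Gamma_{t}\cap B_{\delta}$, and suppose $\delta+E(t,\delta)$ is small. Then $\gamma$ is an arc of finite length with endpoints on $\partial\Omega_{\delta}$. If a subarc runs from $\bx$ to $\by$ within $\overline{B_{r}}$, its length $\ell$ satisfies
\begin{equation}
\label{Length}
\ell\le\psi(\by)-\psi(\bx)+o\bigl(r\sqrt{r/\delta}\bigr).
\end{equation}
If $\gamma$, with its endpoints, is parametrized by arclength so that $\gamma(0)$ is a point nearest to $\Or$, then there is a unit vector $\be$ such that, for all $s$,
\begin{equation}
\label{Straight}
\gamma(s)=\gamma(0)+s\be+o(|\gamma(s)|).
\end{equation}

\Pf It suffices to prove (\ref{Length}) for $r\le\delta$. Along the subarc, (\ref{Grad}) gives $d\psi/ds\ge|Tf|-Cr^{1/2}$. As $1-|Tf|\le|Tf|^{-1}-|Tf|$, we obtain
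\[
(1-Cr^{1/2})\,\ell\le\psi(\by)-\psi(\bx)+E(t,\delta)\,r\sqrt{r/\delta}.
\]
Since $|\psi|\le r+o(r)$ in $\overline{\Omega_{r}}$, this implies first that $\ell\le3r$ and then (\ref{Length}).

If $\gamma$ were a closed curve of length $\ell$, the divergence theorem would give $\int_{\gamma}|Tf|\,ds\le K\ell^{2}$, and so $\int_{\gamma}|Tf|^{-1}ds\ge1/K$ by the Cauchy--Schwarz inequality. Then $\delta E(t,\delta)\ge1/K-3\delta$, which is false. Thus $\gamma$ is an arc of length at most $3\delta$. Since $t$ is regular, its endpoints lie on $\partial\Omega_{\delta}$.

Put $\rho=|\gamma(0)|$. To prove (\ref{Straight}), we treat $|s|\le L\rho$ and $|s|\ge L\rho$ separately.

Suppose first that $\rho>0$, fix $L>1$, and consider the part of $\gamma$ with $|s|\le L\rho$. If it contained points $\bx,\by$ with $|\theta(\bx)-\theta(\by)|=\pi$, the subarc joining them would meet the line through $\Or$ perpendicular to $\bx$ at distance at least $\rho$ from $\Or$. Its length would be at least
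\[
\sqrt{|\bx|^{2}+\rho^{2}}+\sqrt{|\by|^{2}+\rho^{2}}\ge|\bx-\by|+\frac{\rho}{L+2},
\]
contrary to (\ref{Length}) and (\ref{Lip}). Hence (\ref{Lip}) applies to the two ends of this part, and by (\ref{Length}) its length exceeds that of its chord by $o(\rho)$. If $\be$ is the direction of the chord (arbitrary if the chord is a point), this says $\int|\gamma'-\be|^{2}ds=o(\rho)$. Thus (\ref{Straight}) holds for $|s|\le L\rho$. Being true for each fixed $L$, this remains true if $L\to\infty$ slowly enough as $\delta+E(t,\delta)\to0$. We choose $L$ in this way.

Now let $\rho\ge0$ and consider positive $s\ge L\rho$, so that $\rho=o(s)$. Write $\gamma(s)=r(s)\omega(\theta(s))$. By (\ref{Length}) and (\ref{Lip}),
\begin{equation}
\label{Radial}
s-o(s)\le\psi(\gamma(s))\le r(s)+o(s)\le s+o(s).
\end{equation}
Fix $\beta<\alpha$, and let $[s_{1},s_{2}]$ be an interval in this range on which $|\theta|\le\beta$. We have $r^{2}\theta'^{2}=1-r'^{2}\le2(1-r')$. For $s\in[s_{1},s_{2}]$, using (\ref{Length}) and then (\ref{Ray}) and (\ref{Radial}), we find
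\begin{align*}
\frac12\int_{s_{1}}^{s}r^{2}\theta'^{2}&\le s-s_{1}-r(s)+r(s_{1})\\
&\le\bigl[\psi(\gamma(s))-r(s)\bigr]+\bigl[r(s_{1})-\psi(\gamma(s_{1}))\bigr]+o\bigl(s\sqrt{s/\delta}\bigr)\\
&\le o\bigl(s_{1}+s\sqrt{s/\delta}\bigr).
\end{align*}
The Cauchy--Schwarz inequality and (\ref{Radial}) give
\[
\int_{\max\{s_{1},s/2\}}^{s}|\theta'|=o\left((s_{1}/s)^{1/2}+(s/\delta)^{1/4}\right).
\]
Sum over those $s=s_{2},s_{2}/2,s_{2}/4,\dots$ which exceed $s_{1}$. Both series are geometric and $s_{2}\le3\delta$, so $\int_{s_{1}}^{s_{2}}|\theta'|=o(1)$. Hence $\theta$ oscillates by at most $2(\alpha-\beta)+o(1)$ on the whole range. As $\beta$ is arbitrary, the oscillation is $o(1)$.

Together with (\ref{Radial}), this shows that $\gamma(s)/s$ stays within $o(1)$ of one unit vector. If $\rho>0$, setting $s=L\rho$ shows that we may take this vector to be $\be$. If $\rho=0$, then $\gamma(0)$ is an endpoint and we define $\be$ to be this vector. Negative $s$ are handled by replacing $f,\psi$ with $-f,-\psi$. This proves Claim 1.

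\medskip

Suppose $t$ is good and a component of $\Gamma_{t}\cap B_{\delta}$ has $\Or$ as an endpoint. Letting $\delta\downarrow0$ in (\ref{Straight}) shows that {\it this curve has a tangent ray at $\Or$}. If $\Or$ is its initial point, then (\ref{Radial}) shows that $\psi(\bx)/|\bx|\to1$ as $\bx\to\Or$ along it.

\Claim{2} For each $\theta_{0}\in(-\alpha,\alpha)$, $f(r\omega(\theta))$ has a limit as $(r,\theta)\to(0,\theta_{0})$.

\Pf Suppose not, and let $t$ be any good value strictly between the lower and upper limits. By the intermediate value theorem, there are $\bx_{n}\in\Gamma_{t}$ with $\bx_{n}\to\Or$ and $\theta(\bx_{n})\to\theta_{0}$. Choose $\beta$ with $\max\{\frac{\pi}{2},|\theta_{0}|\}<\beta<\alpha$. The closed cone
\[
\mathcal{C}=\{r\omega(\theta):r\ge0,\ \beta\le|\theta|\le\pi\}
\]
is convex, contains $\omega(\pm\alpha)$ in its interior, and omits $\omega(\theta_{0})$.

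Let $\delta$ be small. If both endpoints of a component $\gamma$ of $\Gamma_{t}\cap B_{\delta}$ lie on $\partial\Omega$, then by (\ref{Straight}) both ends of the segment $s\mapsto\gamma(0)+s\be$ lie in $\mathcal{C}$. So does the entire segment, and therefore ${\rm dist}(\bx,\mathcal{C})=o(|\bx|)$ for all $\bx\in\gamma$. For a fixed small $\delta$ and all large $n$, the component through $\bx_{n}$ must therefore reach $\partial B_{\delta}$, and so has length at least $\delta/2$. Since $\Gamma_{t}$ has finite length, one component contains infinitely many $\bx_{n}$. It has $\Or$ as an endpoint, and its tangent ray there is $\theta=\theta_{0}$.

Take such curves for two good values $c_{1}<c_{2}$. Follow each from $\Or$ until it first meets a given small circle about $\Or$, and join the two meeting points along that circle in $\Omega$. The resulting Jordan curve bounds a domain $\Lambda\subset\Omega$ in which $\theta(\bx)\to\theta_{0}$ as $\bx\to\Or$. In particular, the intermediate level curves in $\Lambda$ are tangent to the same ray. This is a cusp solution, contrary to hypothesis, and Claim 2 is proved.

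\medskip

It follows that $Rf$ exists and is continuous, and that $f(r\omega(\theta))\to Rf(\theta)$ locally uniformly in $(-\alpha,\alpha)$. It remains to find the shape of $Rf$. Define
\[
P_{\pm}=\left\{\theta\in(-\alpha,\alpha):\lim_{r\downarrow0}\psi(r\omega(\theta))/r=\pm1\right\},
\]
and say that the directions in $P_{\pm}$ have {\it sign} $\pm$. By (\ref{Lip}), these sets are closed in $(-\alpha,\alpha)$ and
\begin{equation}
\label{Apart}
\mbox{directions of opposite sign differ by at least }\pi,
\end{equation}
because $|\omega(\theta_{1})-\omega(\theta_{2})|<2$ when $|\theta_{1}-\theta_{2}|<\pi$.

\Claim{3} Let $-\alpha<a<b<\alpha$. If $Rf(a)<Rf(b)$, then $[a,b]$ meets $P_{+}$. If $Rf(a)>Rf(b)$, then $[a,b]$ meets $P_{-}$.

\Pf By symmetry we need only treat the first case. Choose a good $t$ with $Rf(a)<t<Rf(b)$. For small $\delta$, we have $f<t$ on the ray $\theta=a$ and $f>t$ on the ray $\theta=b$ in $B_{\delta}$. The components of $\Gamma_{t}\cap B_{\delta}$ between these rays thus have their endpoints at $\Or$ or on $\partial B_{\delta}$.

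By Sard's theorem, some smaller circle about $\Or$ is transversal to $\Gamma_{t}$. The oriented curves cross it outward where $\partial f/\partial\theta>0$ and inward where $\partial f/\partial\theta<0$. On the arc $a<\theta<b$, the outward crossings therefore outnumber the inward ones. Some component must cross outward more often than inward, and so it starts at $\Or$. Along it $\psi(\bx)/|\bx|\to1$, so its tangent direction belongs to $P_{+}$ by (\ref{Lip}). This proves Claim 3.

\medskip

Let $Z$ be the relatively closed set of directions in no neighborhood of which $Rf$ is constant. Claim 3 and (\ref{Apart}) show that $Z\subset P_{+}\cup P_{-}$, that $Rf$ is nondecreasing near each point of $P_{+}$, and that it is nonincreasing near each point of $P_{-}$. Call an interval $(a,b)$ a {\it gap} if $a,b\in Z$ and $Rf$ is constant on $[a,b]$. We shall show that every gap has length $\pi$ and ends of opposite sign.

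Fix a gap $(a,b)$. For the next two claims we rotate the plane, add a constant to $f$, and change the signs of $f$ and $\psi$ if necessary, so that $b=0\in P_{+}$ and $Rf(0)=0$. The bound $|Nf|\le K$ is unaffected, and
\begin{equation}
\label{Normal}
Rf=0\ \mbox{ on }[a,0],\qquad Rf(\theta)>0\ \mbox{ for all small }\theta>0.
\end{equation}

\Claim{4} Let $M>0$, and let $\eta>0$ be small. For every sufficiently small $r$, we have $f<-Mr$ somewhere on the segment $\{r\}\times[-\eta r,\eta r]$.

\Pf Set
\[
q(x,z)=x-\bigl(z-1+(M+2)x\bigr)^{2},\qquad w=e^{\lambda q}-1.
\]
The set $A=\{(x,z):0\le x\le1,\ q\ge0\}$ is compact and $\nabla q$ never vanishes, so we may fix $\lambda>1$ such that $\triangle w\ge1$ on $A$. Note that $w\le e^{\lambda}x$ for $0\le x\le1$. Let $\epsilon\in(0,\eta e^{-\lambda})$ be small, depending only on $M$ and $\eta$, and put
\[
\Phi(x,y,z)=y-\epsilon x+\epsilon w(x,z),\qquad D=\{0<x\le1,\ -\eta x\le y\le\epsilon x\}.
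\]
Suppose the claim fails for a small $r$. Then $u(x,y)=f(rx,ry)/r$ satisfies $|Nu|\le Kr$ in $D$, and $u\ge-M$ on the side $x=1$. Consider
\[
\phi(x,y)=\Phi(x,y,u(x,y)),\qquad(x,y)\in D.
\]
Wherever $\phi>0$ we have $w(x,u)>0$, and so $(x,u)\in A$.

On the side $x=1$ we have $q(1,u)\le0$, so $\phi\le0$. On the side $y=-\eta x$ we have $\phi\le(\epsilon e^{\lambda}-\eta)x\le0$. On the side $y=\epsilon x$, (\ref{Normal}) shows that $u\to+\infty$ uniformly as $r\downarrow0$; so for small $r$ we have $u>1$, $(x,u)\notin A$ and $\phi\le0$ there. At the vertex, $\phi\le\epsilon e^{\lambda}x\to0$.

On the other hand, $u(x,0)\to0$ as $x\downarrow0$, while $u(x,\epsilon x)>1$. For small $x$ there is therefore a $y\in[0,\epsilon x]$ with $u(x,y)=1-(M+2)x$. At this point $q=x$ and $\phi\ge\epsilon(e^{\lambda x}-1-x)>0$.

Thus $\phi$ has a positive maximum in the interior of $D$. At the corresponding point of the graph $S$ of $u$, we have $(x,z)\in A$, and the unit normal $\nu$ is parallel to $\nabla\Phi=(0,1,0)+O(\epsilon)$. Since $w$ does not depend on $y$, the surface Laplacian satisfies
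\[
0\ge\triangle_{S}\Phi\ge\triangle\Phi-\nabla^{2}\Phi(\nu,\nu)-|Nu|\,|\nabla\Phi|\ge\epsilon-C_{M}\epsilon^{3}-2Kr
\]
there, with $C_{M}$ depending only on $M$. This is false if first $\epsilon$ and then $r$ are small enough. Claim 4 is proved.

\Claim{5} $a\le-\pi$ and $-\pi\in P_{-}$.

\Pf Here $o(\cdot)$ refers to $r\downarrow0$. Apply Claim 4 with $M\to\infty$ and $\eta\to0$ slowly. For each small $r$ we get a point $(r,o(r))$ where $f=-h$, with $h/r\to\infty$; also $h\to0$ by Claim 2. By (\ref{Normal}), there is another point $(r,o(r))$ where $f>0$. By (\ref{Coarea}), we can choose a regular value $t=t(r)\in(-h,0)$ with $E(t,2r)\to0$. Then $\Gamma_{t}$ contains a point $\bp=(r,o(r))$, and Claim 1 applies to the component $\gamma$ of $\Gamma_{t}\cap B_{2r}$ through $\bp$.

If $\Or$ were an endpoint of $\gamma$, then (\ref{Straight}) would confine $\gamma$ to a narrow sector about $\theta=0$. This is impossible, since in such a sector $\liminf_{\bx\to\Or}f\ge0>t$. Next, since $a,0\in Z$, there are $a'<a$ and $b'>0$, arbitrarily close to $a$ and $0$, at which $Rf\ne0$. As $t\to0$, the curve $\gamma$ misses the rays $\theta=a'$ and $\theta=b'$ when $r$ is small. Hence
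\begin{equation}
\label{Trap}
a-o(1)\le\theta\le o(1)\quad\mbox{on }\gamma,
\end{equation}
and both the initial point $\by_{-}$ and the terminal point $\by_{+}$ of $\gamma$ lie on $\partial B_{2r}$.

Since $0\in P_{+}$, we have $\psi(\bp)=r+o(r)$. So (\ref{Length}) and (\ref{Lip}) give
\[
|\by_{+}-\bp|\le\psi(\by_{+})-\psi(\bp)+o(r)\le r+o(r),
\]
which forces $\by_{+}=(2r,0)+o(r)$. Now (\ref{Straight}) shows that $\be=(1,0)+o(1)$ and then that $\by_{-}=(-2r,0)+o(r)$. Using (\ref{Length}) once more,
\[
\psi(\by_{-})\le\psi(\bp)-|\bp-\by_{-}|+o(r)=-2r+o(r).
\]
Since $a>-2\pi$, (\ref{Trap}) implies that $\theta(\by_{-})\to-\pi$ and $a\le-\pi$. The last display holds for all small $r$, so $-\pi\in P_{-}$ by (\ref{Lip}). This proves Claim 5.

\medskip

We return to the original coordinates. Claim 5 and its mirror image say that, for any gap $(a,b)$, we have $b-a\ge\pi$, the direction $b-\pi$ has the sign opposite to that of $b$, and $a+\pi$ has the sign opposite to that of $a$. Since $b-a<2\pi$, (\ref{Apart}) shows that $a$ and $b-\pi$ have the same sign. Hence $a$ and $b$ have opposite signs, and so do $a+\pi$ and $b-\pi$. Applying (\ref{Apart}) to the latter pair gives $2\pi-(b-a)\ge\pi$. Thus $b-a=\pi$.

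As $2\alpha<2\pi$, there is at most one gap. Since $Rf$ is continuous, $Z$ has no isolated points. So $Z$ is empty, or is a nondegenerate interval, or consists of two such intervals separated by a gap. Each interval, being connected, has a single sign. On it $Rf$ is monotone and nowhere locally constant, hence strictly increasing if the sign is $+$ and strictly decreasing if it is $-$. The three possibilities are therefore (i), (ii) and (iii), with $\alpha_{1}=\inf Z$, $\alpha_{2}=\sup Z$ and $(\alpha_{L},\alpha_{R})$ the gap. This completes the proof of Theorem \ref{ONE}.

\medskip

\noindent{\bf Remark:} In Claim 2, tangency has its usual meaning: the curves have a common tangent ray at $\Or$. Nothing changes if the definition of a cusp solution is read as also requiring their tangent lines to converge. By \S3 of \cite{Sim}, there are constants $C,\mu>0$ with the following property. Let $X$ lie on a $C^{2}$ graph $S$ whose mean curvature is bounded by $1/\rho$, and let the part of $S$ within distance $\rho$ of $X$ be relatively compact in $S$. Then, for $0<\kappa<1$, the unit normal oscillates by at most $C\kappa^{\mu}$ on the component containing $X$ of the part of $S$ within distance $\kappa\rho$ of $X$. Apply this to the graph over $\Lambda$, with $X=(\bx,f(\bx))$, $\rho=|\bx|/2$, and $f(\bx)$ in a compact subinterval of $(c_{1},c_{2})$. These components lie within $o(\rho)$ of the vertical plane containing the ray $\theta=\theta_{0}$, so the tangent plane at $X$ tends to that plane as $\bx\to\Or$. Two intermediate level curves then bound a cusp in the stricter sense.

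\section{Proof of Theorem \ref{TWO}}

We show that Claim 2 now holds for every $\alpha\in(0,\pi)$ and every $\theta_{0}\in[-\alpha,\alpha)$, the limit being taken within $\Omega$. In its proof, use only good values $t\ne m$. For small $\delta$, the hypothesis on the trace prevents a component of $\Gamma_{t}\cap B_{\delta}$ from having an endpoint on $\partial^{-}\Omega^{*}\setminus\{\Or\}$. The cone $\mathcal{C}$ therefore need not contain $\omega(-\alpha)$, and we may take
\[
\mathcal{C}=\{r\omega(\theta):r\ge0,\ |\theta-\alpha|\le\epsilon\}.
\]
For small $\epsilon>0$, this cone is convex and omits $\omega(\theta_{0})$. The rest of the proof of Claim 2 is unchanged.

When $\theta_{0}=-\alpha$, the limit equals $m$, as we see by approaching $\Or$ through points of $\Omega$ sufficiently close to $\partial^{-}\Omega^{*}$. Thus $Rf$ exists and is continuous on $[-\alpha,\alpha)$. The argument after Claim 2 placed no restriction on $\alpha\in(0,\pi)$, so one of (i)--(iii) holds. Finally, (iii) requires $2\alpha>\alpha_{R}-\alpha_{L}=\pi$. This proves Theorem \ref{TWO}.

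\end{document}
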